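\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L^n}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\bv}{\operatorname{BV}}
\newcommand{\sbv}{\operatorname{SBV}}
\newcommand{\MS}{\operatorname{MS}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\loc}{\mathrm{loc}}

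\title[The Mumford--Shah problem in CC spaces]{The Mumford--Shah problem in Carnot--Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every equiregular Carnot--Carath\'eodory space the Mumford--Shah functional has a minimizer with closed, Ahlfors regular discontinuity set, and that the horizontal gradient of every minimizer is locally integrable to a power greater than $2$. The proof needs neither rectifiability of boundaries nor an $\ve$-regularity theorem, and it applies to quasiminimizers.
\end{abstract}

\maketitle

\section{Introduction}

Special functions of bounded variation (SBV) were created by De Giorgi and Ambrosio \cite{DGA} to solve free discontinuity problems, whose prototype is the segmentation problem of Mumford and Shah \cite{MS}. Di Marco, Don and Vittone \cite{DDV} recently introduced the corresponding space $\sbv_X$ in Carnot--Carath\'eodory (CC) spaces. In this paper we solve the Mumford--Shah problem in that setting. The Euclidean result that we extend is the following.

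\begin{teo}[\cite{DCL,DLF,DPF}]\label{t:classic}
Let $\Omega\subset\R^n$ be open, $g\in L^2(\Omega)\cap L^\infty(\Omega)$ and $\alpha>0$. The functional
\[
\int_{\Omega\setminus K}|\nabla u|^2+\alpha\int_\Omega|u-g|^2+\HH^{n-1}(K)
\]
has a minimizer among relatively closed sets $K\subset\Omega$ and functions $u\in C^1(\Omega\setminus K)$. Every minimizer satisfies $\nabla u\in L^p_\loc$ for some $p>2$.
\end{teo}

Existence is the theorem of De Giorgi, Carriero and Leaci. Higher integrability was conjectured by De Giorgi \cite{DG}, who predicted all $p<4$. An exponent $p>2$ was obtained by De Lellis and Focardi in the plane, and by De Philippis and Figalli in every dimension; it controls the dimension of the set of crack tips \cite{AFH}. Both proofs rest on the $\ve$-regularity theorem, according to which $K$ is a $C^1$ hypersurface near flat points of low energy \cite[Chapter 8]{AFP}.

Two obstacles arise in a CC space $(\R^n,X)$. The first concerns rectifiability. The compactness theorem and the Poincar\'e inequality for $\sbv_X$ proved by Di Marco \cite{DM1} assume \emph{property $\mathcal R$}, that is, intrinsic rectifiability of the essential boundaries of sets of finite perimeter (see \cite{DV,FSSC,DM2}). The second concerns $\ve$-regularity: already in the first Heisenberg group, area-minimizing surfaces may have low regularity \cite{Rit}. Our proofs use neither property $\mathcal R$ nor $\ve$-regularity.

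Let $Q$ be the homogeneous dimension, $P_E=|D_X\chi_E|$ the $X$-perimeter measure of a set $E$, and $\Ss_u$ the approximate discontinuity set of a function $u$. These notions are recalled in Section~\ref{s:prel}. The surface energy is normalized so as to agree with the perimeter.

\begin{defi}
Let $\Omega$ be an open subset of an equiregular CC space. The \emph{surface measure} $\PP$ is the least Borel measure on $\Omega$ with $\PP\ge P_E$ for all sets $E$ of locally finite $X$-perimeter in $\Omega$. A pair $(K,u)$ is a \emph{competitor} if $K\subset\Omega$ is relatively closed, $\HH^{Q-1}\res K$ is locally finite and $u\in C^1_X(\Omega\setminus K)$. We set
\[
\MS(K,u):=\int_{\Omega\setminus K}|Xu|^2+\alpha\int_\Omega|u-g|^2+\PP(K).
\]
\end{defi}

We will see that $\PP$ coincides with $P_E$ on the essential boundary of every set $E$ of locally finite perimeter. Our first theorem is the counterpart of Theorem~\ref{t:classic}. To our knowledge, even its existence part was not known in the Heisenberg groups.

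\begin{teo}\label{t:exist}
Let $\Omega$ be an open subset of an equiregular CC space, $g\in L^2(\Omega)\cap L^\infty(\Omega)$ and $\alpha>0$. Then $\MS$ has a minimizer $(K,u)$ such that $K$ is locally Ahlfors $(Q-1)$-regular and $\HH^{Q-1}(K\triangle\Ss_u)=0$. Moreover, for every $\Omega'\Subset\Omega$ there is $p>2$, independent of $g$ and $\alpha$, such that every minimizer satisfies $Xu\in L^p(\Omega')$.
\end{teo}

The regularity statements hold under a much weaker form of minimality, a variant of the one in \cite{David}.

\begin{defi}\label{d:quasi}
We denote by $\A(\Omega)$ the class of bounded $u\in\bv_{X,\loc}(\Omega)$ such that the singular part $D_X^su$ is concentrated on $\Ss_u$, the measure $\HH^{Q-1}\res\Ss_u$ is locally finite, and the density $Xu$ of the absolutely continuous part is in $L^2_\loc$. Given $\Lambda,\kappa\ge1$, a function $u\in\A(\Omega)$ is a \emph{$(\Lambda,\kappa)$-quasiminimizer} if
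\begin{equation}\label{e:quasi}
\int_B|Xu|^2+\Lambda^{-1}\HH^{Q-1}(\Ss_u\setminus\Ss_v)\le\int_B|Xv|^2+\Lambda\HH^{Q-1}(\Ss_v\setminus\Ss_u)+\kappa|B|
\end{equation}
for every ball $B\Subset\Omega$ and every $v\in\A(\Omega)$ with $\{v\ne u\}\Subset B$.
\end{defi}

The main result of the paper is the following.

\begin{teo}\label{t:main}
Let $u$ be a $(\Lambda,\kappa)$-quasiminimizer in an open subset $\Omega$ of an equiregular CC space, and let $K$ be the support of $\HH^{Q-1}\res\Ss_u$ in $\Omega$. For every open $\Omega'\Subset\Omega$ there are $C,r_0,\gamma>0$ and $p>2$, depending only on $X,\Omega',\Omega,\Lambda$, with the following properties.
\begin{enumerate}
\item[(i)] $\HH^{Q-1}(K\triangle\Ss_u)=0$ and, if $x\in K\cap\Omega'$ and $\kappa r\le r_0$,
\[
C^{-1}r^{Q-1}\le\HH^{Q-1}(K\cap B(x,r))\le Cr^{Q-1}.
\]
\item[(ii)] For the same balls and all $\delta\in(0,1)$,
\[
\int_{B(x,r)\cap\{d(\cdot,K)<\delta r\}}|Xu|^2\le C\delta^\gamma r^{Q-1}.
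\]
\item[(iii)] $Xu\in L^p(\Omega')$.
\item[(iv)] $r^{1-Q}\int_{B(x,r)}|Xu|^2\to0$ as $r\to0$, for $\HH^{Q-p/2}$-a.e.\ $x\in\Omega'$.
\end{enumerate}
\end{teo}

Statements (ii)--(iv) appear to be new even in Euclidean space. There they cover, for instance, crystalline surface energies and surface energies with a merely measurable weight bounded above and away from zero. For such energies the classical $\ve$-regularity theorem is not available.

Theorem~\ref{t:exist} also yields an approximation result. Unlike the approximation in the $\bv_X$ norm of \cite{DDV}, it controls both terms of the Mumford--Shah energy.

\begin{cor}\label{c:approx}
Let $u\in\A(\Omega)\cap L^2(\Omega)$ satisfy $\int_\Omega|Xu|^2+\PP(\Ss_u)<\infty$. There are competitors $(K_k,u_k)$, with $K_k$ locally Ahlfors regular, such that $u_k\to u$ and $Xu_k\to Xu$ in $L^2(\Omega)$, and $\PP(K_k)\to\PP(\Ss_u)$.
\end{cor}

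The proof of (i) follows the blow-up scheme of \cite{DCL}, and (iii) is deduced from (ii) as in \cite{DPF}. The new part is the proof of (ii). We first establish a linear Caccioppoli inequality in balls where $u$ is close to a two-valued function, without knowing anything about the shape of $K$. We then combine it with a theorem of Ambrosio, Kleiner and Le Donne \cite{AKL} to show that limits of normalized Dirichlet energies are singular with respect to the surface measure. This makes the geometric mean of bulk and surface energy decay by a fixed factor within a bounded number of scales, which can be iterated.

The exponent $p$ comes from a compactness argument and is not explicit. We do not address the range $p<4$ or the smoothness of $K$.

\section{Definitions and preliminary results}\label{s:prel}

Let $n\ge2$ and let $X=(X_1,\dots,X_m)$ be smooth, linearly independent vector fields on $\R^n$ satisfying H\"ormander's condition. We assume \emph{equiregularity}: the dimension $n_i$ of the span of the commutators of length at most $i$ is constant for every $i$. Then $Q:=\sum_i i(n_i-n_{i-1})$, with $n_0=0$. Balls, densities and Hausdorff measures refer to the CC distance $d$.

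A function $u\in L^1_\loc(\Omega)$ is in $\bv_{X,\loc}(\Omega)$ if its distributional gradient $D_Xu=(X_1u,\dots,X_mu)$ is a Radon measure, and in $C^1_X(\Omega)$ if $u$ and this gradient are continuous. If $\chi_E\in\bv_{X,\loc}(\Omega)$, we say that $E$ has locally finite perimeter and write $D_X\chi_E=\nu_EP_E$. The set of points where $E$ has density $0$ is $E^0$. The essential boundary $\partial^*E$ is the set of points where $E$ has neither density $0$ nor density $1$.

\begin{notation}
We write $\HH:=\HH^{Q-1}$ and $\beta:=(Q-1)/Q$. All estimates are local: centres of balls lie in a fixed compact subset of $\Omega$, slightly enlarged when necessary, and radii are small. The constants $c,C$ depend only on $X$, on this compact set and, from Section~\ref{s:density} on, on $\Lambda$.
\end{notation}

\begin{teo}[\cite{NSW,Jer,HK}]\label{t:sob}
For $B=B(x,r)$ one has $cr^Q\le|B|\le Cr^Q$ and $\|u-u_B\|_{L^{1/\beta}(B)}\le C|D_Xu|(B)$, where $u_B$ is the mean of $u$. In particular $\|u\|_{L^{1/\beta}(B)}\le C|D_Xu|(B)$ if $u$ vanishes on half of $B$. Moreover, there is $q<2$ such that $(\fint_B|u-u_B|^2)^{1/2}\le Cr(\fint_B|Xu|^q)^{1/q}$ for Sobolev functions $u$.
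\end{teo}

\begin{teo}[\cite{Amb,AMP}]\label{t:sets}
If $E$ has locally finite perimeter, then $c\,\HH\res\partial^*E\le P_E\le C\,\HH\res\partial^*E$. At $\HH$-a.e.\ $x\in\partial^*E$, both $E$ and its complement have positive lower density, and
\[
P_E(B(x,r))=O(r^{Q-1}),\qquad\int_{B(x,r)}|\nu_E-\nu_E(x)|\,dP_E=o(r^{Q-1}).
\]
\end{teo}

We use two standard facts about a Radon measure $\lambda$ and a Borel set $A$ \cite[2.10.19]{Fed}. If $\lambda(A)=0$, then $\lambda(B(x,r))=o(r^{Q-1})$ for $\HH$-a.e.\ $x\in A$. Conversely, if this holds at every $x\in A$ and $\HH(A)<\infty$, then $\lambda(A)=0$.

For bounded $u$ let $u^\vee(x):=\inf\{t:x\in\{u>t\}^0\}$, $u^\wedge:=-(-u)^\vee$ and $\Ss_u:=\{u^\wedge<u^\vee\}$. Then
\begin{equation}\label{e:levels}
\{u^\wedge<t<u^\vee\}\subset\partial^*\{u>t\}\subset\{u^\wedge\le t\le u^\vee\}.
\end{equation}
For bounded $u\in\bv_{X,\loc}(\Omega)$ and $\psi\in C^1(\R)$, the coarea formula \cite{FSSC96} gives
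\begin{equation}\label{e:coarea}
|D_Xu|=\int_\R P_{\{u>t\}}\,dt,\qquad D_X\psi(u)=\int_\R\psi'(t)D_X\chi_{\{u>t\}}\,dt.
\end{equation}
The following facts are consequences of \eqref{e:levels}, \eqref{e:coarea} and Theorem~\ref{t:sets} (see \cite{AMP,DV}):
\begin{itemize}
\item $\Ss_u$ is covered by countably many essential boundaries of level sets of locally finite perimeter;
\item $|D_Xu|\res\Ss_u$ is comparable to $(u^\vee-u^\wedge)\HH\res\Ss_u$;
\item $|D_Xu|$ vanishes on $\HH$-$\sigma$-finite sets disjoint from $\Ss_u$;
\item $D_X\psi(u)=\psi'(u^\vee)D_Xu$ on $\Omega\setminus\Ss_u$.
\end{itemize}
Thus $D^s_Xu$ is concentrated on $\Ss_u$ as soon as it is concentrated on some $\HH$-$\sigma$-finite set. Hence $\A(\Omega)$ is stable under sums, products and composition with Lipschitz piecewise $C^1$ functions. It contains bounded Lipschitz functions and the characteristic functions of sets of locally finite perimeter. The density $Xu$ is the approximate gradient \cite[Theorem 1.1]{DV}, so it obeys the usual calculus rules. For $u\in\A(\Omega)$ and Borel $A$ we have
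\begin{gather}
|D_Xu|\le|Xu|\LL+C\osc(u)\,\HH\res\Ss_u,\label{e:tv}\\
\int_{t_1}^{t_2}\HH\big((\partial^*\{u>t\}\cap A)\setminus\Ss_u\big)\,dt\le C\int_{A\cap\{t_1<u<t_2\}}|Xu|,\label{e:co1}\\
\int_0^R\HH(\partial^*B(x,\rho)\setminus A^0)\,d\rho\le C|A\cap B(x,R)|.\label{e:co2}
\end{gather}
The last inequality is the coarea formula for $d(x,\cdot)$. Levels and radii are always chosen so that the corresponding sets have locally finite perimeter.

\begin{defi}
To work \emph{in the units of $B(x,r)$} means to replace
\[
X,\ d,\ \LL,\ \HH,\ u,\ \kappa\qquad\text{by}\qquad rX,\ d/r,\ r^{-Q}\LL,\ r^{1-Q}\HH,\ u/\sqrt r,\ \kappa r,
\]
and to write $B_\rho$ for $B(x,\rho r)$. This preserves \eqref{e:quasi} and all the estimates above, with the same constants.
\end{defi}

\begin{teo}[\cite{Bel,Jean,DV19}]\label{t:blow}
Let $x_j\to x$ and $r_j\to0$. In the units of $B(x_j,r_j)$, and in suitably dilated exponential coordinates centred at $x_j$, the following hold.
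\begin{itemize}
\item The vector fields $X^j$ converge in $C^\infty_\loc(\R^n)$ to generators $\hat X$ of a Carnot group $\G$ of homogeneous dimension $Q$.
\item The distances converge locally uniformly, and the densities of the volume measures converge in $C^\infty_\loc$ to a positive constant.
\item If $f_j$ and $|D_{X^j}f_j|$ are locally bounded in $L^1$ and in mass, a subsequence of $f_j$ converges in $L^1_\loc$ to some $f\in\bv_{\hat X,\loc}$, and $D_{X^j}f_j\rightharpoonup D_{\hat X}f$.
\end{itemize}
\end{teo}

We denote by $\hat B$ the balls of $\G$ and by $\delta_\rho$ its dilations. A \emph{vertical half-space} is the preimage of a half-space under the projection of $\G$ onto its abelianization.

\begin{teo}[{\cite[Theorem 1.2]{AKL}}]\label{t:akl}
Let $E\subset\G$ have locally finite perimeter. For $P_E$-a.e.\ $y$ there are radii $\rho_i\to0$ such that $\delta_{1/\rho_i}(y^{-1}E)$ converges locally in measure to a vertical half-space.
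\end{teo}

\section{The surface measure and special functions}

We first prove that the perimeter is local. In Carnot groups this is due to Ambrosio and Scienza \cite{AS}. The blow-up below is that of \cite{AGM}, and the use of a semigroup comes from \cite{BLD}.

\begin{lem}\label{l:triple}
If $E_1,E_2,E_3$ are pairwise disjoint sets of locally finite perimeter, then $\HH(\partial^*E_1\cap\partial^*E_2\cap\partial^*E_3)=0$.
\end{lem}
\begin{proof}
Otherwise there is a point $x$ at which the conclusions of Theorem~\ref{t:sets} hold for all three sets. Blowing up at $x$, we obtain essentially disjoint sets $F_1,F_2,F_3\subset\G$ of positive measure. They satisfy $\hat X_v\chi_{F_i}\ge0$ whenever $\langle v,\nu_{E_i}(x)\rangle>0$, where $\hat X_v:=\sum v_k\hat X_k$.

Two of the three normals, say the first two, are not opposite. The vectors $v$ having positive scalar product with both form a nonempty open cone. The semigroup generated by the corresponding elements $\exp\hat X_v$ is dilation invariant, and its interior $S$ is nonempty by Krener's theorem \cite[Theorem 8.1]{AgS}. By monotonicity and Fubini's theorem there are $y_1,y_2$ such that $y_iS\subset F_i$ up to Lebesgue null sets. Take a nonempty open $V\Subset S$. For large $L$ we have $\delta_{1/L}(y_i^{-1})V\subset S$, that is, $\delta_LV\subset y_iS$ for $i=1,2$. Hence $|F_1\cap F_2|>0$, a contradiction.
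\end{proof}

\begin{pro}\label{p:local}
Let $E,F$ have locally finite perimeter. Then $P_E=P_F$ on $\partial^*E\cap\partial^*F$, and $D_X\chi_E=D_X\chi_F$ there if $E\subset F$. Consequently $\PP\le C\HH$ and $\PP\res\partial^*E=P_E$.
\end{pro}
\begin{proof}
Let $G_1=E\cap F$, $G_2=E\setminus F$, $G_3=F\setminus E$ and $G_4=\R^n\setminus(E\cup F)$. By Lemma~\ref{l:triple}, $\HH$-a.e.\ point of $\partial^*E\cap\partial^*F$ belongs to the essential boundary of exactly two of these sets. They must be either $G_1,G_4$ or $G_2,G_3$. Where the first case occurs, $D_X\chi_E-D_X\chi_F=D_X\chi_{G_2}-D_X\chi_{G_3}$ vanishes. Where the second occurs, $D_X\chi_E+D_X\chi_F=D_X\chi_{G_1}-D_X\chi_{G_4}$ vanishes. If $E\subset F$, only the first case is possible.

It follows that $P_F\res\partial^*E\le P_E$ for every $F$. This and Theorem~\ref{t:sets} give the statements about $\PP$.
\end{proof}

In particular, $\PP$ and $\HH$ are locally comparable on $\Ss_u$ for every $u\in\A(\Omega)$. We can now prove the closure theorem without property $\mathcal R$, using the chain rule criterion of \cite{Amb95,AM}.

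\begin{teo}\label{t:closure}
Let $u_j\in\A(\Omega)$ be uniformly bounded, with $\sup_j\big(\int_\Omega|Xu_j|^2+\PP(\Ss_{u_j})\big)<\infty$. Then there is $u\in\A(\Omega)$ such that, along a subsequence, $u_j\to u$ in $L^1_\loc$, $Xu_j\rightharpoonup Xu$ in $L^2$, and $\PP(\Ss_u)\le\liminf_j\PP(\Ss_{u_j})$.
\end{teo}
\begin{proof}
For bounded $v\in\bv_{X,\loc}(\Omega)$, Proposition~\ref{p:local} shows that the normals of the nested sets $\{v>t\}$ agree on $\Ss_v$. By \eqref{e:levels} and \eqref{e:coarea},
\begin{equation}\label{e:chain}
|D_X\psi(v)|\res\Ss_v=|\psi(v^\vee)-\psi(v^\wedge)|\,\PP\res\Ss_v .
\end{equation}
Hence $|D_X\psi(u_j)-\psi'(u_j)Xu_j\LL|\le\osc(\psi)\,\PP\res\Ss_{u_j}$. By \eqref{e:tv} we may assume that $u_j\to u\in\bv_{X,\loc}$ in $L^1_\loc$, that $Xu_j\rightharpoonup w$ in $L^2$, and that $\PP\res\Ss_{u_j}\rightharpoonup\sigma$. In the limit,
\[
|D_X\psi(u)-\psi'(u)w\LL|\le\osc(\psi)\,\sigma .
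\]
On $\Omega\setminus\Ss_u$ the left-hand side equals $|\psi'(u^\vee)|\,|D_Xu-w\LL|$. Take $\psi(t)=\sin(kt)/k$ and $\psi(t)=\cos(kt)/k$, add, and let $k\to\infty$. This gives $D_Xu=w\LL$ on $\Omega\setminus\Ss_u$.

On $\Ss_u$, use \eqref{e:chain} with smooth functions that increase from $0$ to $1$ across rational intervals. This gives $\PP\res\Ss_u\le\sigma$.
\end{proof}

\begin{lem}\label{l:remov}
Let $K\subset\Omega$ be relatively closed, with $\HH\res K$ locally finite. Let $v$ be bounded, with distributional gradient $Xv\in L^2(\Omega\setminus K)$ on $\Omega\setminus K$. Then $v\in\A(\Omega)$ and $\HH(\Ss_v\setminus K)=0$.
\end{lem}
\begin{proof}
Cover a compact part of $K$ by finitely many arbitrarily small balls $B(x_i,r_i)$, with $\sum r_i^{Q-1}$ bounded independently of their size. Let $\zeta_i$ be a $1/r_i$-Lipschitz cutoff equal to $0$ on $B(x_i,r_i)$ and to $1$ outside $B(x_i,2r_i)$. Locally, the functions $v\prod_i\zeta_i$ converge to $v$ in $L^1$ and have variation at most $\int|Xv|+C\|v\|_\infty\sum r_i^{Q-1}$. So $v\in\bv_{X,\loc}(\Omega)$, and $D^s_Xv$ is concentrated on $K$. The claims follow from the facts listed after \eqref{e:coarea}.
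\end{proof}

\section{Density estimates}\label{s:density}

In this section and the next, $u$ is a $(\Lambda,\kappa)$-quasiminimizer and $K$ is the support of $\HH\res\Ss_u$. A ball of radius $r$ is called \emph{small} if $\kappa r\le r_0$, where the constant $r_0$ will be decreased finitely many times. We set
\[
\E(A):=\int_A|Xu|^2+\HH(\Ss_u\cap A).
\]

\subsection{Comparison with piecewise constant functions}
We work in the units of a small ball. Given $a\le b$, put
\begin{equation}\label{e:wmY}
w:=\min\{|u-a|,|u-b|\},\quad m(R,\tau):=|\{w>\tau\}\cap B_R|,\quad Y(R,\tau):=\int_{B_R}\min\{w,\tau\}^2 .
\end{equation}

\begin{lem}\label{l:comp}
Let $0<r<R\le4$ and $\tau>0$. If $a=b$, let $E=\emptyset$. Otherwise let $E=\{u>s\}$, where $a+\tau<s<b-\tau$. If $F$ has locally finite perimeter and $F\triangle E\Subset B_r$, then
\begin{multline*}
\int_{B_r}|Xu|^2+\HH\big((\Ss_u\cap B_r)\setminus\partial^*F\big)\\
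\le C\,\HH\big(((\partial^*E\cup\partial^*F)\cap B_R)\setminus\Ss_u\big)+C\,\frac{Y(R,\tau)+m(R,\tau)}{(R-r)^2}+C\kappa .
\end{multline*}
\end{lem}
\begin{proof}
Let $\ell:=a+(b-a)\chi_E$ and let $z$ be the truncation of $u-\ell$ at $\pm\tau$. Then $|z|\le\min\{w,\tau\}$, $|Xz|\le|Xu|$, $\Ss_z\subset\Ss_u\cup\partial^*E$, and $\ell+z=u$ on $\{w\le\tau\}$.

Take a cutoff $0\le\zeta\le1$ equal to $1$ on $B_r$ and to $0$ outside $B_{(r+R)/2}$, with $|X\zeta|\le C/(R-r)$. By \eqref{e:co2} there is $\rho\in((r+R)/2,R)$ with
\[
\HH(\partial^*B_\rho\setminus\{w>\tau\}^0)\le C\,m(R,\tau)/(R-r).
\]
Define $v:=a+(b-a)\chi_F+(1-\zeta^2)z$ in $B_\rho$, and $v:=u$ elsewhere. By convexity, in $B_\rho$,
\[
|Xv|^2\le(1-\zeta^2)|Xu|^2+4z^2|X\zeta|^2 .
\]
Moreover $\Ss_v\cap B_r\subset\partial^*F$, and
\[
\Ss_v\setminus\Ss_u\subset\big((\partial^*E\cup\partial^*F)\cap B_R\big)\cup\big(\partial^*B_\rho\setminus\{w>\tau\}^0\big).
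\]
It remains to insert these facts into \eqref{e:quasi}.
\end{proof}

The choice $a=b$, $F=\emptyset$, $\tau=1$ gives
\begin{equation}\label{e:cacc}
\E(B_r)\le\frac C{(R-r)^2}\int_{B_R}\min\{|u-a|,1\}^2+C\kappa\qquad\text{for all }a\in\R .
\end{equation}
In particular $\E(B_1)\le C$. In the original units this reads
\begin{equation}\label{e:upper}
\E(B(x,r))\le Cr^{Q-1}\qquad\text{for all small balls.}
\end{equation}

\subsection{Decay of the energy}
In the original units, let $e(x,r):=r^{1-Q}\E(B(x,r))+\sqrt{\kappa r}$.

\begin{lem}\label{l:decay}
There are $\ve_1,\theta_1>0$ with the following property. If $B(x,r)$ is small and $\HH(\Ss_u\cap B(x,r))\le\ve_1r^{Q-1}$, then $e(x,\theta r)\le\frac12e(x,r)$ for some $\theta\in[\theta_1,1/4]$.
\end{lem}
\begin{proof}
Suppose that the statement fails with $\ve_1=\theta_1=r_0=1/j$, for quasiminimizers $u_j$ and balls $B(x_j,r_j)$. We work in the units of these balls and apply Theorem~\ref{t:blow}; then $\kappa_j\to0$. Put
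\[
D_j:=\E_j(B_1)+\sqrt{\kappa_j},\qquad\sigma_j:=\HH(\Ss_{u_j}\cap B_1)+\kappa_j .
\]
Thus $\sigma_j\to0$, $\sigma_j\le D_j$ and $\kappa_j=o(D_j)$. Let $a_j$ be a median of $u_j$ in $B_1$. Let $f_j$ be the truncation of $(u_j-a_j)/\sqrt{D_j}$ at $\pm\sigma_j^{-1/2}$, and $Z_j\subset B_1$ the set where the truncation acts.

We have $\|X^jf_j\|_{L^2(B_1)}\le1$ and $|D^sf_j|(B_1)\le C\sigma_j^{1/2}$. The functions $(f_j^\pm)^2$ vanish on half of $B_1$. By \eqref{e:tv}, their variation in $B_1$ is at most $2\|f_j\|_{L^2(B_1)}+C$. Theorem~\ref{t:sob} then shows that $f_j$ is bounded in $L^{2/\beta}(B_1)$. Hence
\[
|Z_j|\le C\sigma_j^{1/\beta}=o(D_j).
\]
Along a subsequence, $f_j\to f$ in $L^2(\hat B(0,1/2))$, and $X^ju_j/\sqrt{D_j}\rightharpoonup\hat Xf$ weakly in the same space.

Test \eqref{e:quasi} with $u_j+t\sqrt{D_j}\,\varphi$, where $\varphi\in C_c^\infty(\hat B(0,1/2))$. Divide by $D_j$, let $j\to\infty$ and then $t\to0^\pm$. We get $\int\langle\hat Xf,\hat X\varphi\rangle=0$. By H\"ormander's theorem \cite{Hor}, $f$ is smooth. So $|f-f(0)|\le L\theta$ on $\hat B(0,3\theta)$, for some $L$ and all small $\theta$. Now
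\[
\min\{|u_j-a_j-\sqrt{D_j}f(0)|,1\}^2\le D_j|f_j-f(0)|^2+\chi_{Z_j}.
\]
Applying \eqref{e:cacc} with radii $\theta$ and $2\theta$, we obtain
\[
\limsup_j D_j^{-1}\big(\theta^{1-Q}\E_j(B_\theta)+\sqrt{\theta\kappa_j}\big)\le CL^2\theta+\sqrt\theta .
\]
For small $\theta$ the right-hand side is less than $1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} (i)]
If $e(y,r)<\ve_1$, Lemma~\ref{l:decay} can be iterated indefinitely. The ratios of successive radii are at least $\theta_1$, so $e(y,\rho)\to0$ as $\rho\to0$. If $e(x,2r)<2^{1-Q}\ve_1$, this applies to all $y\in B(x,r)$. Then $\HH(\Ss_u\cap B(x,r))=0$, and $x\notin K$. Therefore
\[
e(x,r)\ge\ve_2:=2^{1-Q}\ve_1\qquad\text{for all small balls centred on }K.
\]
By \eqref{e:upper} we have $e\le C_0$. Choose $N$ with $2^{-N}C_0<\ve_2$. If $x\in K$ and $\HH(\Ss_u\cap B(x,r))\le\ve_1(\theta_1^Nr)^{Q-1}$, the lemma could be applied $N$ times, contradicting the last display. Hence $\HH(\Ss_u\cap B(x,r))\ge cr^{Q-1}$ for $x\in K$.

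The measure $\HH\res\Ss_u$ has zero $(Q-1)$-density at $\HH$-a.e.\ point outside $\Ss_u$, so $\HH(K\setminus\Ss_u)=0$. Finally, $\HH(\Ss_u\setminus K)=0$ by definition of $K$, and the upper bound is \eqref{e:upper}.
\end{proof}

Combining (i) with \eqref{e:cacc}, we see that $u$ is never close to a constant near $K$. In the units of any small ball centred on $K$,
\begin{equation}\label{e:nonconst}
\int_{B_2}\min\{|u-a|,1\}^2\ge c_1>0\qquad\text{for all }a\in\R .
\end{equation}

\section{Higher integrability}

We set $\mu:=(|Xu|^2+\kappa)\LL$. By \eqref{e:upper}, $\mu(B(x,r))\le Cr^{Q-1}$ for small balls.

\subsection{A two-phase Caccioppoli inequality}
The point of the next lemma is that its conclusion is linear in $D$, however small $D$ is. Step~1 is in the spirit of the elimination lemmas for minimal partitions \cite{TC}.

\begin{lem}\label{l:two}
There is $\ve_0>0$ with the following property. Work in the units of a small ball centred on $K$, and let $D:=\mu(B_4)$ and $0<\ve\le\ve_0$. If there are $a\le b$ such that, in the notation \eqref{e:wmY},
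\begin{equation}\label{e:hyp}
m(4,\ve\sqrt D)\le\ve,
\end{equation}
then $\mu(B_1)\le C\ve^{1/(2Q)}D+C\kappa$.
\end{lem}
\begin{proof}
Note that $c\kappa\le D\le C$. By \eqref{e:hyp},
\[
\int_{B_2}\min\{|u-a|,1\}^2\le C(b-a+\ve)^2+\ve .
\]
So \eqref{e:nonconst} gives $b-a\ge J$, for a constant $J>0$, provided $\ve_0$ is small. We will choose a large constant $L$, then a small $\tau_0\le J/4$, and finally $\ve_0$. The constants $C$ do not depend on $L$ and $\tau_0$ until these have been fixed.

\emph{Step 1: an isoperimetric inequality for small sets.} Let $\ve\sqrt D\le\tau\le\tau_0$ and $0<r<R\le4$. Write $m=m(R,\tau)$, $Y=Y(R,\tau)$ and
\[
\eta:=\frac{Y+m+\sqrt{mD}}{(R-r)^2}+\kappa .
\]
Where $a+J/4<u<a+3J/4$ we have $w>\tau$. By \eqref{e:co1} and H\"older's inequality, there is a level $s$ in this interval such that $E:=\{u>s\}$ satisfies
\[
\HH((\partial^*E\cap B_R)\setminus\Ss_u)\le C\sqrt{mD}.
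\]
Lemma~\ref{l:comp} with $F=E$ yields
\begin{equation}\label{e:a}
\int_{B_r}|Xu|^2\le C\eta .
\end{equation}

Now let $A\Subset B_r$ have finite perimeter. Apply Lemma~\ref{l:triple} to $A$, $E\setminus A$ and $\R^n\setminus(E\cup A)$. It shows that $\HH$-a.e.\ point of $\partial^*A$ lies outside at least one of $\partial^*(E\cup A)$ and $\partial^*(E\setminus A)$. Both of these boundaries are contained in $\partial^*E\cup\partial^*A$. We use Lemma~\ref{l:comp} with $F=E\cup A$ and with $F=E\setminus A$, and add the results:
\[
\HH(\partial^*A\cap\Ss_u)\le C\HH(\partial^*A\setminus\Ss_u)+C\eta .
\]
If moreover $|A|\le\ve$, Theorems~\ref{t:sob} and~\ref{t:sets} give
\begin{equation}\label{e:b}
|A|^\beta\le C\HH(\partial^*A\setminus\Ss_u)+C\eta .
\end{equation}

\emph{Step 2: a recursive inequality.} Let $0<h<R$ and take $r=R-h/2$ in Step~1. Consider $A:=\{w>t\}\cap B_\rho$, with $t\in(\tau,2\tau)$ and $\rho\in(R-h,r)$. Then $|A|\le\ve$ and
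\[
\partial^*A\subset(\partial^*\{w>t\}\cap B_R)\cup(\partial^*B_\rho\setminus\{w>\tau\}^0).
\]
Since $\Ss_w\subset\Ss_u$, by \eqref{e:co1} and \eqref{e:co2} we can choose $t$ and $\rho$ so that
\[
\HH(\partial^*A\setminus\Ss_u)\le C\sqrt{mD}/\tau+Cm/h .
\]
Using \eqref{e:b}, $\sqrt{mD}\le m+D$ and $\kappa\le CD$, we obtain
\begin{equation}\label{e:rec}
m(R-h,2\tau)^\beta\le C\Big(\frac{\sqrt{m(R,\tau)D}}\tau+\frac{Y(R,\tau)+m(R,\tau)+D}{h^2}\Big).
\end{equation}

\emph{Step 3: iteration.} Define $R_0:=4$ and
\[
t_i:=2^i\sqrt{D/\ve^\beta},\qquad m_i:=4^{-i/\beta}\ve,\qquad h_i:=L\big(m_i^{1/(2Q)}+t_i\big),\qquad R_{i+1}:=R_i-h_i ,
\]
so that $D=t_i^2m_i^\beta$. Once $L$ is fixed, we choose $\tau_0$ and $\ve_0$ so small that
\[
\sum_{i:\,t_i\le\tau_0}h_i\le CL\ve^{1/(2Q)}+2L\tau_0\le2 .
\]
We claim that, for all $i$ with $t_i\le\tau_0$,
\begin{equation}\label{e:claim}
m(R_i,t_i)\le m_i,\qquad Y(R_i,t_i)\le C\ve^{1/Q}D .
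\end{equation}
For $i=0$ the first inequality follows from \eqref{e:hyp}. Suppose it holds for all indices up to $i$. Splitting $B_{R_i}$ according to the size of $w$, and using $t_k^2m_k=Dm_k^{1/Q}$, we get
\[
Y(R_i,t_i)\le\ve^2D|B_4|+t_0^2\ve+\sum_{k<i}t_{k+1}^2m_k\le C\ve^{1/Q}D .
\]
Next, observe that
\[
\sqrt{m_iD}/t_i=m_i^{\beta+1/(2Q)},\qquad m_i/h_i^2\le m_i^\beta/L^2,\qquad D/h_i^2\le m_i^\beta/L^2 .
\]
So \eqref{e:rec} gives
\[
m(R_{i+1},t_{i+1})^\beta\le C\big(\ve^{1/(2Q)}+L^{-2}\big)m_i^\beta\le m_i^\beta/4=m_{i+1}^\beta ,
\]
if $L$ is large and $\ve_0$ is small. This proves \eqref{e:claim}.

\emph{Step 4: conclusion.} We find $\tau\in[\ve\sqrt D,\tau_0]$ such that
\begin{equation}\label{e:final}
Y(2,\tau)+m(2,\tau)\le C\ve^{1/Q}D .
\end{equation}
If $t_0\le\tau_0$, let $\tau=t_i$ be the last level not exceeding $\tau_0$. Then $t_i>\tau_0/2$, so $m_i=m_i^{1/Q}D/t_i^2\le C\ve^{1/Q}D$, and \eqref{e:final} follows from \eqref{e:claim}. If $t_0>\tau_0$, then $\ve\le\ve^{1/Q}D/\tau_0^2$, and \eqref{e:final} with $\tau=\tau_0$ follows directly from \eqref{e:hyp}. The lemma now follows from \eqref{e:a} with $r=1$ and $R=2$.
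\end{proof}

\subsection{Decay of the geometric mean of the energies}
In the original units, define
\[
\Psi(x,r):=\big(r^{Q-1}\mu(B(x,4r))\big)^{1/2}.
\]

\begin{pro}\label{p:step}
There is $\rho_0>0$ with the following property. For every small ball $B(x,r)$ centred on $K$ there are $\rho\in[\rho_0,1/10]$ and finitely many points $y_l\in K\cap B(x,2r)$ such that
\[
K\cap B(x,r)\subset\bigcup_lB(y_l,\rho r),\qquad\sum_l\Psi(y_l,\rho r)\le\tfrac12\Psi(x,r).
\]
\end{pro}
\begin{proof}
Suppose that the statement fails with $\rho_0=r_0=1/j$, for quasiminimizers $u_j$ and balls $B(x_j,r_j)$ with $x_j\in K_j$. We work in the units of these balls, apply Theorem~\ref{t:blow}, and denote the rescaled balls by $B^j$. Passing to a subsequence, we may assume that
\begin{itemize}
\item $K_j$ converges in the sense of Kuratowski to a closed set $K_\infty\subset\G$;
\item $\mu_j\rightharpoonup\mu_\infty$ in $\G$;
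\item $\mu_j/\mu_j(B^j(0,4))\rightharpoonup\hat\mu$ in $\hat B(0,4)$, where $\hat\mu$ has mass at most $1$.
\end{itemize}
By Theorem~\ref{t:main} (i), any weak limit of $\HH\res K_j$ is an Ahlfors regular measure with support $K_\infty$. Hence $K_\infty$ is Ahlfors $(Q-1)$-regular in $\G$.

\emph{Step 1: up to an $\HH$-null set, $K_\infty$ is covered by countably many essential boundaries of sets of locally finite perimeter in $\G$.}

Enumerate as $\hat B_k$ the balls with rational radii and centres in a countable dense set. Let $a_j^k$ be a median of $u_j$ on $\hat B_k$. By \eqref{e:tv} and \eqref{e:upper}, we may assume that for every $k$
\[
\min\{(u_j-a_j^k)^\pm,1\}\to f^{k,\pm}\in\bv_{\hat X,\loc}(\G)\qquad\text{in }L^1_\loc .
\]
Each $f=f^{k,\pm}$ vanishes on half of $\hat B_k$. Outside $K_\infty$ it is a Sobolev function, and $|\hat Xf|^2$ is dominated by $\mu_\infty$. Let $S$ be the intersection of $K_\infty$ with the union of all the sets $\Ss_{f^{k,\pm}}$. It suffices to prove that $\HH(K_\infty\setminus S)=0$.

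If this fails, there is $y\in K_\infty\setminus S$ at which the measure
\[
\lambda:=\HH\res S+\mu_\infty\res(\G\setminus K_\infty)
\]
satisfies $\lambda(\hat B(y,\rho))=o(\rho^{Q-1})$. For small $\rho$ choose $k$ with $\hat B(y,3\rho)\subset\hat B_k\subset\hat B(y,4\rho)$, and put $\phi:=\min\{f^{k,\pm},\sqrt\rho\}$. By \eqref{e:tv},
\[
|D_{\hat X}\phi|(\hat B_k)\le C\rho^{Q/2}\lambda(\hat B_k)^{1/2}+C\sqrt\rho\,\lambda(\hat B_k)=o(\rho^{Q-1/2}).
\]
Theorem~\ref{t:sob} gives
\[
\int_{\hat B_k}\phi^2\le\sqrt\rho\int_{\hat B_k}\phi\le C\rho^{3/2}|D_{\hat X}\phi|(\hat B_k)=o(\rho^{Q+1}).
\]
Take $y_j\in K_j$ with $y_j\to y$. Then
\[
\limsup_j\ \rho^{-Q-1}\int_{B^j(y_j,2\rho)}\min\{|u_j-a_j^k|^2,\rho\}=o(1)\qquad\text{as }\rho\to0 .
\]
This contradicts \eqref{e:nonconst} in the units of $B^j(y_j,\rho)$.

\emph{Step 2: for $\HH$-a.e.\ $y\in K_\infty$ there are a vertical half-space $H$ and radii $\rho_i\to0$ such that each compact subset of $\G\setminus\partial H$ is disjoint from $\delta_{1/\rho_i}(y^{-1}K_\infty)$ for large $i$.}

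By Step~1, it is enough to consider $\HH$-a.e.\ $y\in K_\infty\cap\partial^*E$, where $E$ has locally finite perimeter. We may assume that Theorems~\ref{t:sets} and~\ref{t:akl} apply at $y$, and that
\[
\HH\big((K_\infty\setminus\partial^*E)\cap\hat B(y,\rho)\big)=o(\rho^{Q-1}).
\]
Let $E_i:=\delta_{1/\rho_i}(y^{-1}E)\to H$. By Theorem~\ref{t:sets}, $P_{E_i}-\langle\nu_E(y),D_{\hat X}\chi_{E_i}\rangle\to0$ locally. So $P_{E_i}$ converges weakly to a measure supported on $\partial H$. Consequently the $\HH$-measure of $\delta_{1/\rho_i}(y^{-1}K_\infty)$ in any compact subset of $\G\setminus\partial H$ tends to zero. The lower Ahlfors bound gives the claim.

\emph{Step 3: $\hat\mu(\hat B(y,\rho))=o(\rho^{Q-1})$ for $\HH$-a.e.\ $y\in K_\infty\cap\hat B(0,4)$.}

The measure $\HH\res K_\infty$ is doubling. Hence, for $\HH$-a.e.\ such $y$,
\begin{equation}\label{e:dens}
\hat\mu(\hat B(y,\rho)\setminus K_\infty)=o(\rho^{Q-1}),\qquad\frac{\hat\mu(\hat B(y,\rho))}{\HH(K_\infty\cap\hat B(y,\rho))}\to\vartheta(y)<\infty .
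\end{equation}
Suppose that $\vartheta(y)>0$ at a point where \eqref{e:dens} and Step~2 hold. Fix $\ve\le\ve_0$, and let $y_j\in K_j$ converge to $y$.

In each of the two components of $\G\setminus\partial H$ choose a compact set, so that these sets $V^\pm$ cover $\hat B(0,5)$ up to a set of measure $\ve/4$. Cover each $V^\pm$ by a finite family of balls with connected union, whose doubles lie in a bounded open set $U\Subset\G\setminus\partial H$. We transport these sets by $z\mapsto y\,\delta_{\rho_i}z$, and write $U_i$, $V_i^\pm$ for the images.

For large $i$ the closure of $U_i$ misses $K_\infty$, so $u_j$ is a Sobolev function in $U_i$ for large $j$. Chain the Poincar\'e inequality along the two families of balls. This gives constants $a^\pm$ such that, in the units of $B^j(y_j,\rho_i)$,
\[
\int_{V_i^+}|u_j-a^+|+\int_{V_i^-}|u_j-a^-|\le C_\ve\,\mu_j(U_i)^{1/2},\qquad\kappa_j\le C_\ve\,\mu_j(U_i).
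\]
Here $C_\ve$ does not depend on $i$, nor on $j\ge j(i)$. On the other hand, by \eqref{e:dens} and $\vartheta(y)>0$,
\[
\limsup_j\frac{\mu_j(U_i)}{\mu_j(B^j(y_j,4\rho_i))}\le\frac{\hat\mu(\overline{U_i})}{\hat\mu(\hat B(y,3\rho_i))}\to0\qquad\text{as }i\to\infty .
\]
Thus, for $i$ large and then $j$ large, Chebyshev's inequality shows that \eqref{e:hyp} holds in $B^j(y_j,4\rho_i)$ with $\{a,b\}=\{a^+,a^-\}$. For the same reason, $\kappa_j\le\ve D$ in those units. We apply Lemma~\ref{l:two} and let $j\to\infty$:
\[
\hat\mu(\hat B(y,\rho_i/2))\le C\ve^{1/(2Q)}\hat\mu(\hat B(y,5\rho_i))\qquad\text{for all large }i .
\]
Since $0<\vartheta(y)<\infty$ and $K_\infty$ is Ahlfors regular, this is impossible for small $\ve$.

\emph{Step 4: conclusion.} For $\rho\le1/10$ and $y\in K_\infty\cap\hat B(0,2)$, put
\[
G_\rho(y):=\big(\rho^{1-Q}\hat\mu(\hat B(y,6\rho))\big)^{1/2}.
\]
By Fubini's theorem and Ahlfors regularity, the functions $G_\rho$ are bounded in $L^2(\HH\res K_\infty)$. By Step~3 they tend to zero a.e.\ as $\rho\to0$. Hence they tend to zero in $L^1$.

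Let $\{y_l\}$ be a maximal $\rho/2$-separated subset of $K_\infty\cap\overline{\hat B(0,1)}$, and take $y_{l,j}\in K_j$ with $y_{l,j}\to y_l$. For large $j$ the balls $B^j(y_{l,j},\rho)$ cover $K_j\cap B^j(0,1)$. The balls $\hat B(y_l,\rho/4)$ are disjoint, so
\[
\limsup_j\sum_l\frac{\Psi_j(y_{l,j},\rho)}{\Psi_j(0,1)}\le\sum_l\big(\rho^{Q-1}\hat\mu(\hat B(y_l,5\rho))\big)^{1/2}\le C\int_{K_\infty\cap\hat B(0,2)}G_\rho\,d\HH .
\]
For small $\rho$ the right-hand side is less than $1/2$. This contradicts the choice of $u_j$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of (ii)]
Define $\gamma>0$ by $\rho_0^{-\gamma}=2$. The cover given by Proposition~\ref{p:step} satisfies
\[
\sum_l(\rho r)^{-\gamma}\Psi(y_l,\rho r)\le r^{-\gamma}\Psi(x,r).
\]
Let $0<s<r$. Start from $B(x,2r)$, and apply the proposition repeatedly to every ball of radius larger than $s$. After finitely many steps we obtain a cover of $K\cap B(x,2r)$ by balls $B(y_l,r_l)$, with $y_l\in K$ and $\rho_0s<r_l\le s$, such that
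\[
\sum_l\Psi(y_l,r_l)\le s^\gamma\sum_lr_l^{-\gamma}\Psi(y_l,r_l)\le s^\gamma(2r)^{-\gamma}\Psi(x,2r)\le C(s/r)^\gamma r^{Q-1}.
\]
The balls $B(y_l,4r_l)$ cover $B(x,r)\cap\{d(\cdot,K)<\rho_0s\}$. Since $\mu(B(y_l,4r_l))\le Cr_l^{Q-1}$, we have $\mu(B(y_l,4r_l))\le C\Psi(y_l,r_l)$. Therefore
\begin{equation}\label{e:tube}
\mu\big(B(x,r)\cap\{d(\cdot,K)<\delta r\}\big)\le C\delta^\gamma r^{Q-1}
\end{equation}
for $\delta<\rho_0$. For larger $\delta$ this follows from \eqref{e:upper}.
\end{proof}

\begin{proof}[Proof of (iii) and (iv)]
Put $G:=(|Xu|^2+\kappa)^{1/2}$. Outside $K$ the function $u$ is Sobolev. By \eqref{e:cacc} and Theorem~\ref{t:sob},
\[
\fint_BG^2\le C\Big(\fint_{2B}G^q\Big)^{2/q}
\]
for every small ball $B$ with $2B\cap K=\emptyset$. Gehring's lemma in doubling spaces \cite{ZG} gives an exponent $p_0>2$ with the following property. If $2<p\le p_0$, and $B$ is a small ball of radius $r$ whose distance from $K$ is at least a fixed large multiple of $r$, then
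\[
\int_BG^p\le C|B|\Big(\fint_{2B}G^2\Big)^{p/2}\le Cr^{1-p/2}\mu(2B).
\]
The last inequality uses $\mu(2B)\le Cr^{Q-1}$.

We sum over a Whitney cover of the complement of $K$, and use \eqref{e:tube} and $|K|=0$. For a small ball $B(x,r)$ centred on $K$ we get
\[
\int_{B(x,r)}G^p\le Cr^{Q-p/2}\sum_{k\ge0}2^{k(p/2-1)}2^{-k\gamma}.
\]
The series converges if $p<2+2\gamma$. This proves (iii). Finally, by H\"older's inequality,
\[
r^{1-Q}\int_{B(x,r)}|Xu|^2\le C\Big(r^{p/2-Q}\int_{B(x,r)}|Xu|^p\Big)^{2/p}.
\]
Since $|Xu|^p\in L^1(\Omega')$, the right-hand side tends to zero for $\HH^{Q-p/2}$-a.e.\ $x\in\Omega'$.
\end{proof}

\section{Proof of Theorem~\ref{t:exist} and Corollary~\ref{c:approx}}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Let $M:=\|g\|_\infty$. On $\A(\Omega)$ consider the weak functional
\[
\mathcal F(v):=\int_\Omega|Xv|^2+\alpha\int_\Omega|v-g|^2+\PP(\Ss_v).
\]
We have $\mathcal F(0)<\infty$, and truncation at $\pm M$ does not increase any of the three terms. By Theorem~\ref{t:closure}, $\mathcal F$ has a minimizer $u$, and $|u|\le M$.

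Let $v\in\A(\Omega)$ with $\{v\ne u\}\Subset B$. Comparing $u$ with the truncation of $v$, we find
\[
\int_B|Xu|^2+\PP(\Ss_u\setminus\Ss_v)\le\int_B|Xv|^2+\PP(\Ss_v\setminus\Ss_u)+4\alpha M^2|B| .
\]
By Proposition~\ref{p:local} and Theorem~\ref{t:sets}, $u$ is a quasiminimizer in every $\Omega''\Subset\Omega$, with $\Lambda$ depending only on $X$ and $\Omega''$. So Theorem~\ref{t:main} applies to every minimizer of $\mathcal F$.

Let $K$ be the support of $\HH\res\Ss_u$. It is locally Ahlfors regular, and $\HH(K\triangle\Ss_u)=0$; hence $\PP(K)=\PP(\Ss_u)$. In $\Omega\setminus K$ the function $u$ is a weak solution of
\[
\sum_i\operatorname{div}\big((X_iu)X_i\big)=\alpha(u-g).
\]
The right-hand side is bounded. By \cite{RS}, the second derivatives $X_iX_ku$ belong to $L^s_\loc(\Omega\setminus K)$ for all $s<\infty$, and so $u\in C^1_X(\Omega\setminus K)$. Thus $(K,u)$ is a competitor with $\MS(K,u)=\min\mathcal F$.

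Now let $(K',u')$ be any competitor of finite energy, and let $v$ be the truncation of $u'$ at $\pm M$. By Lemma~\ref{l:remov}, $v\in\A(\Omega)$ and $\mathcal F(v)\le\MS(K',u')$, with strict inequality unless $v=u'$. Hence $(K,u)$ minimizes $\MS$. Moreover, for every minimizing pair $(K',u')$ the function $u'$ minimizes $\mathcal F$, so its gradient is higher integrable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:approx}]
We use the penalization argument of \cite{BCP}. Let $(K_k,u_k)$ be given by Theorem~\ref{t:exist} with $g=u$ and $\alpha=k$. Since $u_k$ minimizes the corresponding functional $\mathcal F$,
\[
\int_\Omega|Xu_k|^2+\PP(K_k)+k\|u_k-u\|_{L^2}^2\le\int_\Omega|Xu|^2+\PP(\Ss_u).
\]
Hence $u_k\to u$ in $L^2$. By Theorem~\ref{t:closure}, $Xu_k\rightharpoonup Xu$, and each of the first two terms is lower semicontinuous. So both terms converge, and $Xu_k\to Xu$ strongly.
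\end{proof}

\begin{rem}
If the space has property $\mathcal R$, then the minimizer $u$ belongs to the space $\sbv_{X,\loc}(\Omega)$ of \cite{DDV}, and $K$ is countably $X$-rectifiable \cite[Theorem 1.5]{DV}. In the Heisenberg groups, $P_E$ is a fixed multiple $c\,\Ss^{Q-1}\res\partial^*E$ of the spherical Hausdorff measure \cite{Mag}. Then $\PP\le c\,\Ss^{Q-1}$, with equality on $K$. So Theorem~\ref{t:exist} also holds there with $c\,\Ss^{Q-1}(K)$ in place of $\PP(K)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AgS} {\sc Agrachev, A., and Sachkov, Yu.} {\em Control theory from the geometric viewpoint}. Springer, 2004.

\bibitem{AM} {\sc Alberti, G., and Mantegazza, C.} A note on the theory of SBV functions. {\em Boll. Un. Mat. Ital. B (7) 11} (1997), 375--382.

\bibitem{Amb95} {\sc Ambrosio, L.} A new proof of the SBV compactness theorem. {\em Calc. Var. Partial Differential Equations 3} (1995), 127--137.

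\bibitem{Amb} {\sc Ambrosio, L.} Some fine properties of sets of finite perimeter in Ahlfors regular metric measure spaces. {\em Adv. Math. 159} (2001), 51--67.

\bibitem{AFH} {\sc Ambrosio, L., Fusco, N., and Hutchinson, J.~E.} Higher integrability of the gradient and dimension of the singular set for minimisers of the Mumford--Shah functional. {\em Calc. Var. Partial Differential Equations 16} (2003), 187--215.

\bibitem{AFP} {\sc Ambrosio, L., Fusco, N., and Pallara, D.} {\em Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{AGM} {\sc Ambrosio, L., Ghezzi, R., and Magnani, V.} BV functions and sets of finite perimeter in sub-Riemannian manifolds. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32} (2015), 489--517.

\bibitem{AKL} {\sc Ambrosio, L., Kleiner, B., and Le Donne, E.} Rectifiability of sets of finite perimeter in Carnot groups: existence of a tangent hyperplane. {\em J. Geom. Anal. 19} (2009), 509--540.

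\bibitem{AMP} {\sc Ambrosio, L., Miranda, Jr., M., and Pallara, D.} Special functions of bounded variation in doubling metric measure spaces. {\em Quad. Mat. 14} (2004), 1--45.

\bibitem{AS} {\sc Ambrosio, L., and Scienza, M.} Locality of the perimeter in Carnot groups and chain rule. {\em Ann. Mat. Pura Appl. 189} (2010), 661--678.

\bibitem{Bel} {\sc Bella\"iche, A.} The tangent space in sub-Riemannian geometry. In {\em Sub-Riemannian geometry}, Progr. Math. 144. Birkh\"auser, 1996, pp.~1--78.

\bibitem{BLD} {\sc Bellettini, C., and Le Donne, E.} Sets with constant normal in Carnot groups: properties and examples. {\em Comment. Math. Helv. 96} (2021), 149--198.

\bibitem{BCP} {\sc Braides, A., and Chiad\`o Piat, V.} Integral representation results for functionals defined on $SBV(\Omega;\R^m)$. {\em J. Math. Pures Appl. 75} (1996), 595--626.

\bibitem{David} {\sc David, G.} {\em Singular sets of minimizers for the Mumford--Shah functional}. Birkh\"auser, 2005.

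\bibitem{DG} {\sc De Giorgi, E.} Free discontinuity problems in calculus of variations. In {\em Frontiers in pure and applied mathematics}. North-Holland, 1991, pp.~55--62.

\bibitem{DGA} {\sc De Giorgi, E., and Ambrosio, L.} New functionals in the calculus of variations. {\em Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat. (8) 82} (1988), 199--210.

\bibitem{DCL} {\sc De Giorgi, E., Carriero, M., and Leaci, A.} Existence theorem for a minimum problem with free discontinuity set. {\em Arch. Rational Mech. Anal. 108} (1989), 195--218.

\bibitem{DLF} {\sc De Lellis, C., and Focardi, M.} Higher integrability of the gradient for minimizers of the 2d Mumford--Shah energy. {\em J. Math. Pures Appl. 100} (2013), 391--409.

\bibitem{DPF} {\sc De Philippis, G., and Figalli, A.} Higher integrability for minimizers of the Mumford--Shah functional. {\em Arch. Ration. Mech. Anal. 213} (2014), 491--502.

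\bibitem{DM1} {\sc Di Marco, M.} Intrinsic perimeter, compactness and Poincar\'e inequality for SBV functions in Carnot-Carath\'eodory spaces. arXiv:2510.19380.

\bibitem{DM2} {\sc Di Marco, M.} Whitney extension theorem and intrinsic rectifiability of jump sets in Carnot-Carath\'eodory spaces. arXiv:2609.10471.

\bibitem{DDV} {\sc Di Marco, M., Don, S., and Vittone, D.} SBV functions in Carnot-Carath\'eodory spaces. arXiv:2503.04285.

\bibitem{DV19} {\sc Don, S., and Vittone, D.} A compactness result for BV functions in metric spaces. {\em Ann. Acad. Sci. Fenn. Math. 44} (2019), 329--339.

\bibitem{DV} {\sc Don, S., and Vittone, D.} Fine properties of functions with bounded variation in Carnot-Carath\'eodory spaces. {\em J. Math. Anal. Appl. 479} (2019), 482--530.

\bibitem{Fed} {\sc Federer, H.} {\em Geometric measure theory}. Springer, 1969.

\bibitem{FSSC96} {\sc Franchi, B., Serapioni, R., and Serra Cassano, F.} Meyers--Serrin type theorems and relaxation of variational integrals depending on vector fields. {\em Houston J. Math. 22} (1996), 859--890.

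\bibitem{FSSC} {\sc Franchi, B., Serapioni, R., and Serra Cassano, F.} On the structure of finite perimeter sets in step 2 Carnot groups. {\em J. Geom. Anal. 13} (2003), 421--466.

\bibitem{HK} {\sc Haj\l asz, P., and Koskela, P.} Sobolev met Poincar\'e. {\em Mem. Amer. Math. Soc. 145}, 688 (2000).

\bibitem{Hor} {\sc H\"ormander, L.} Hypoelliptic second order differential equations. {\em Acta Math. 119} (1967), 147--171.

\bibitem{Jean} {\sc Jean, F.} {\em Control of nonholonomic systems: from sub-Riemannian geometry to motion planning}. Springer, 2014.

\bibitem{Jer} {\sc Jerison, D.} The Poincar\'e inequality for vector fields satisfying H\"ormander's condition. {\em Duke Math. J. 53} (1986), 503--523.

\bibitem{Mag} {\sc Magnani, V.} A new differentiation, shape of the unit ball, and perimeter measure. {\em Indiana Univ. Math. J. 66} (2017), 183--204.

\bibitem{MS} {\sc Mumford, D., and Shah, J.} Optimal approximations by piecewise smooth functions and associated variational problems. {\em Comm. Pure Appl. Math. 42} (1989), 577--685.

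\bibitem{NSW} {\sc Nagel, A., Stein, E.~M., and Wainger, S.} Balls and metrics defined by vector fields I. {\em Acta Math. 155} (1985), 103--147.

\bibitem{Rit} {\sc Ritor\'e, M.} Examples of area-minimizing surfaces in the sub-Riemannian Heisenberg group $\mathbb H^1$ with low regularity. {\em Calc. Var. Partial Differential Equations 34} (2009), 179--192.

\bibitem{RS} {\sc Rothschild, L.~P., and Stein, E.~M.} Hypoelliptic differential operators and nilpotent groups. {\em Acta Math. 137} (1976), 247--320.

\bibitem{TC} {\sc Tamanini, I., and Congedo, G.} Optimal segmentation of unbounded functions. {\em Rend. Sem. Mat. Univ. Padova 95} (1996), 153--174.

\bibitem{ZG} {\sc Zatorska-Goldstein, A.} Very weak solutions of nonlinear subelliptic equations. {\em Ann. Acad. Sci. Fenn. Math. 30} (2005), 407--436.

\end{thebibliography}
\end{document}
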